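\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nb}{\rho_{\rm nb}}

\title{Sharp bounds for epidemics on highly clustered networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the effect of clustering on percolation and SIR epidemics without
assuming any model for the network.  If the adjacency matrix has largest
eigenvalue $\rho$ and every vertex has local clustering at least $C$, we prove
that the epidemic threshold satisfies $1/T_c\le\rho-f(C)+o(1)$ for large
$\rho$, where $f(C)=(2-C^2)/[2(1-C)^2]$.  For $C\ge1/16$ the same argument
improves the non-backtracking bound by $f(C)-1$.  The function $f$ also bounds
the size of an epidemic in terms of the global clustering coefficient.  Both
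bounds are attained at $C=\frac12,\frac13,\ldots$ by Newman's model of
overlapping groups, and a clustered network can attain the size bound only if
it is made locally of equal groups.
\end{abstract}
\maketitle

\section{Introduction}
Contact networks contain many triangles, and much of what is known about their
effect on the spread of disease comes from solvable models.
Newman~\cite{Newman03} solved a model in which people belong to overlapping
groups.  Evaluating the solution at fixed mean degree, he found that clustering
makes the giant component smaller and also lowers the epidemic threshold.
Solutions of this kind have since been made rigorous~\cite{BDLL08,HKV22}.  The
fall in the threshold has been traced to an accompanying change in the degree
distribution~\cite{KG08}, and in related models where degrees and their
correlations are held fixed, clustering raises the
threshold~\cite{Miller09,GMH10}.  All of these networks consist of small blocks
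joined in a tree-like way.  They do not tell us what a given clustering
coefficient implies when the triangles can overlap arbitrarily.

For arbitrary networks the main results are spectral.  Let $\rho$ be the
largest eigenvalue of the adjacency matrix.  The critical transmissibility
obeys $1/T_c\le\rho$~\cite{DGM08}, and Christoph, Morawski, and
Wigderson~\cite{CMW26}, extending Ref.~\cite{BBCR10}, have shown that clusters
of size of order $\rho$ do appear once $T\ge(1+\epsilon)/\rho$.  The standard
refinement is $1/T_c\le\nb$, where $\nb$ is the largest eigenvalue of the
non-backtracking matrix~\cite{KNZ14,HP14}.  There are further refinements using
larger matrices~\cite{LCZ17,Zhang17}, which must be computed network by network.
Lemonnier, Scaman, and Vayatis~\cite{LSV16} have bounded the size of the giant
component in terms of $\rho$.  None of these bounds is expressed in terms of
the clustering coefficient.  The correction to the threshold due to loops is
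known for some very symmetric graphs, notably spread-out lattices~\cite{HS05}
and Hamming graphs~\cite{FHHH20}.

Here we prove that every network with local clustering at least $C$ satisfies
\begin{equation}
\frac1{T_c}\le\rho-f(C)+o(1),\qquad f(C)=\frac{2-C^2}{2(1-C)^2},
\label{main}
\end{equation}
as $\rho\to\infty$, whatever its degree distribution and correlations.  For
$C\ge1/16$ we prove the stronger inequality with $\nb+1$ in place of $\rho$.
We also bound the epidemic size, and we show that Newman's model attains both
bounds.  In this sense his model is the worst case for disease among all
networks with the same $\rho$ and $C$.  The numbers $f(1/m)$ were found earlier
by Federico, van der Hofstad, den Hollander, and Hulshof~\cite{FHHH20} in the
critical point of the product of $m$ complete graphs.  What is new here is that
they are extremal.

Section~\ref{secmodel} fixes the setting.  Section~\ref{analytics} proves the
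two bounds, whose precise forms are Eqs.~\eqref{threshold} and~\eqref{size}.
Section~\ref{results} shows that they are sharp and describes the extremal
networks, and Sec.~\ref{concs} concludes.

\section{The model}
\label{secmodel}
A network is any finite simple graph, with $N$ vertices and adjacency matrix
$A$.  Vertex $v$ has degree $k_v$ and lies in $t_v$ triangles.  We write $D$
for the diagonal matrix of degrees, $\Delta$ for the largest degree, and
$\av{\cdot}$ for an average over vertices.  The local clustering
coefficient~\cite{WS98}, defined for $k_v\ge2$, and the global coefficient used
in Ref.~\cite{Newman03} are
\begin{equation}
C_v=\frac{2t_v}{k_v(k_v-1)},\qquad
C_{\rm gl}=\frac{\Tr A^3}{\sum_v k_v(k_v-1)}.
\end{equation}

Each edge is occupied independently with probability $T$.  The cluster of $v$
is then distributed as the final outbreak of an SIR epidemic started at $v$,
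with fixed infectious period and transmissibility $T$.  Let $\chi_v$ be its
expected size.  The expected square of the largest cluster size is at most
$N\av{\chi}$, so a bound on $\av{\chi}$ that is independent of $N$ rules out a
giant component.  This is the sense in which we bound $T_c$.  We measure
epidemic size by $S$, the expected fraction of vertices in clusters of at least
$\rho^3$ vertices.  For $N\gg\rho^3$ this includes any giant component.

Asymptotic statements refer to an arbitrary sequence of networks with
$\rho\to\infty$.  No condition is placed on $N$, so all estimates are uniform
in the size of the network.  Norms are Euclidean or the corresponding operator
norms, $\preceq$ is the order of quadratic forms, and $\circ$ is the entrywise
product of matrices.  It will be convenient to define
\begin{equation}
F(\xi)=f(\xi)+\frac12=\frac1{1-\xi}+\frac1{2(1-\xi)^2}
      =\sum_{n\ge2}\frac{n+1}2\,\xi^{n-2}.
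\label{defsF}
\end{equation}
This function is increasing on $(-1,1)$, and $F''$ is bounded below there by a
positive constant.

\section{Analytic developments}
\label{analytics}
We compare the epidemic with a branching process, which overcounts whenever two
chains of infection meet.  We then show that triangles force a definite number
of such meetings, on loops of every length.

\subsection{Branching process}
\label{secbp}
Put $\beta=-\ln(1-T)$ and $B=\beta A$.  Start with one particle at $v$, and let
every particle have an independent Poisson number of children, of mean $\beta$,
at each neighboring vertex.  Order the particles by generation, and at random
within a generation.  The first particle is \emph{real}.  Any other is real if
its parent is real and no earlier real particle occupies the same vertex.

A vertex not yet reached, with $n$ real neighbors in generation $l$, receives a
real particle in generation $l+1$ with probability $1-\e^{-\beta n}=1-(1-T)^n$,
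independently of other vertices.  The successive generations of real particles
are therefore distributed exactly as the layers of a breadth-first search of
the cluster of $v$.  Couplings of this type appear in
Refs.~\cite{NR06,FHHH20}.

Fix a depth $L$.  A \emph{collision} is a pair of particles in generations
$0,\ldots,L$ that occupy the same vertex.  Let $Y$ be the number of collisions.
If $Y=0$, all particles in these generations are real.  If $Y=1$, the
exceptions are precisely the later particle of the pair and its descendants.

Expectations are computed by the following rule, which is the Mecke formula for
Poisson variables~\cite{LP17}.  A \emph{pattern} is a rooted tree of $n$ nodes,
placed on the network so that adjacent nodes lie on adjacent vertices.  The
expected number of copies of a pattern rooted at the first particle is
$\beta^{n-1}$, which we call its weight.  In a sum over copies, each particle
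of the copy may be treated as having an independent ordinary family in addition
to its children in the pattern.

Suppose $\beta\Delta=O(1)$.  Fix a tree, and require $r$ distinct pairs of its
nodes to collide, where $r=1$ or $2$.  Identifying these pairs leaves a
connected graph with $n-r$ nodes.  Hence, \emph{with the position of any one
node fixed}, the total weight of the placements is at most
\begin{equation}
\beta^{n-1}\Delta^{n-r-1}=O(\beta^r).
\label{count}
\end{equation}

The pattern of a single collision is a stem of $a$ steps leading to the last
common ancestor, followed by two branches of $i$ and $j$ steps that end at the
same vertex.  We take the branch of length $j$ to end in the later particle.
Sums $\sum_{aij}$ will run over $a\ge0$, $j\ge1$, $0\le i\le j$, and
$a+j\le L$.  The two branches contribute the matrix
\begin{equation}
Q_{ij}=\kappa_{ij}\,B^i\circ B^j,
\end{equation}
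where $\kappa_{ij}=1$ for $i<j$, and $\kappa_{jj}=\frac12$ accounts for the
random order within a generation.  This matrix is symmetric and non-negative,
with row sums $\kappa_{ij}(B^{i+j})_{vv}$.  Thus $Q_{01}=0$, and otherwise
\begin{equation}
\|Q_{ij}\|\le\beta^2\Delta\,\|B\|^{i+j-2}.
\label{qnorm}
\end{equation}
Note that $\sum_{i+j=n}\kappa_{ij}=(n+1)/2$.  The same coefficient was obtained
for lattices, by the lace expansion, in Ref.~\cite{HS05}.

\subsection{Clustering and loops}
\label{secloops}
Fix $0<C<1$, and suppose that $C_v\ge C-o(1)$ uniformly over vertices of degree
two or more.  The subgraph induced on the neighbors of $v$ has mean degree
$C_v(k_v-1)$, which cannot exceed $\rho$.  Using also $k_v^2\ge2\rho k_v-\rho^2$,
we get
\begin{equation}
\Delta=O(\rho),\qquad
2t_v\ge C\rho\,(2k_v-\rho)-o(\rho^2)\quad\mbox{uniformly in $v$}.
\label{hyp}
\end{equation}
These are the only properties of the network needed for the threshold.

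To treat the adjacency and non-backtracking bounds together, we introduce a
number $\vartheta\in\{0,1\}$, with $\vartheta=1$ allowed only if $C\ge1/16$.
Suppose that $\beta\rho\to1$ and that $x$ is a non-negative unit vector with
$x^\top Bx\to1$.  We claim that for each $\delta>0$ there is a $J$, depending
only on $\delta$, $C$, and the bound on $\Delta/\rho$, such that for large
$\rho$
\begin{equation}
\sum_{j=1}^J\sum_{i=0}^j x^\top Q_{ij}x\ge\beta\,(W-\delta/2),\qquad
W=F(C)+\vartheta\,(\beta x^\top Dx-1).
\label{loops}
\end{equation}

Fix $s<1$ close to 1, and put $z=s\beta$ and $H=\sum_{j\ge1}(zA)^j$.  We first
bound the damped sum
\begin{equation}
\Sigma=\sum_{j\ge1}\sum_{i=0}^j s^{i+j}x^\top Q_{ij}x
      =x^\top\bigl(I\circ H+\tfrac12H\circ H\bigr)x.
\end{equation}
For adjacent vertices $v\sim w$ let $h_{vw}=H_{vw}/z$, so that
$H_{vv}=z^2\sum_{w\sim v}h_{vw}$.  Let $g=1/(1-C)$.  Keeping only the entries of
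$H\circ H$ on edges, and using $\frac12h^2\ge gh-\frac12g^2$, we find
\begin{equation}
\frac\Sigma z\ge z\sum_v\sum_{w\sim v}(x_v^2+gx_vx_w)\,h_{vw}
                 -\tfrac12g^2z\,x^\top Ax.
\end{equation}
The vector $x$ need not be close to constant.  To deal with this, define
$\gamma_{vw}=2x_vx_w/(x_v^2+x_w^2)\in[0,1]$, with $0/0=0$, and
\begin{equation}
\mu_v=zk_v,\qquad \sigma_v=z\sum_{w\sim v}\gamma_{vw}\le\mu_v,\qquad
\Phi_v=z\sum_{w\sim v}(1+g\gamma_{vw})\,h_{vw}.
\end{equation}
Since $h$ and $\gamma$ are symmetric, $x_vx_w$ may be replaced by
$x_v^2\gamma_{vw}$ in the sums over edges.  Thus
\begin{equation}
\frac\Sigma z\ge\sum_vx_v^2\Phi_v-\tfrac12g^2\bar\sigma,\qquad
\bar\sigma=\sum_vx_v^2\sigma_v=z\,x^\top Ax=s+o(1).
\label{sigma}
\end{equation}

Now let $A_v$ be the adjacency matrix of the subgraph induced on the neighbors
of $v$, and let $R=(I-zA_v)^{-1}$.  This matrix is positive definite with
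non-negative entries.  Keeping only the walks from $v$ that stay among its
neighbors gives $h_{vw}\ge\sum_yR_{yw}$.  With $\psi_w=\sqrt{1+g\gamma_{vw}}$
and any number $c$, we therefore have
\begin{align}
\Phi_v&\ge z\sum_{w,y}\tfrac12(\psi_w^2+\psi_y^2)R_{wy}
       \ge z\,\psi^\top R\psi\nonumber\\
      &\ge z\bigl(2c\,\one^\top\psi-c^2\,\one^\top R^{-1}\one\bigr)
       =2cz\sum_w\psi_w-c^2(\mu_v-2z^2t_v).
\label{variational}
\end{align}
Concavity of the square root gives
$z\sum_w\psi_w\ge\mu_v-\sigma_v+\sigma_v\sqrt{1+g}$.  Equation~\eqref{hyp} gives
$2z^2t_v\ge C(2\mu_v-1)-\omega$, where $\omega$ stands for any error of size
$O(1-s)+o(1)$.  We choose $c=g\sqrt{1+g}$ and use $g(1-2C)=2-g$.  Then
Eq.~\eqref{variational} becomes
\begin{equation}
\Phi_v\ge b\,(\mu_v-\sigma_v)+c^2(\sigma_v-C)-\omega,\qquad
b=c\,\bigl[2-(2-g)\sqrt{1+g}\,\bigr].
\label{local}
\end{equation}
Both factors of $b$ are positive and increasing for $g\ge1$.  At $C=1/16$, where
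$g=16/15$, we have $b=1.009\ldots>1$.  So $b\ge\vartheta$, and since
$\mu_v\ge\sigma_v$ we may replace $b$ by $\vartheta$.  Substituting in
Eq.~\eqref{sigma},
\begin{equation}
\frac\Sigma\beta\ge\vartheta\,(\beta x^\top Dx-1)+c^2(1-C)-\tfrac12g^2-\omega
   =W-\omega,
\end{equation}
because $c^2(1-C)-\frac12g^2=g+\frac12g^2=F(C)$.

Choose $s$ so that this last error is eventually below $\delta/4$.  By
Eq.~\eqref{qnorm}, the terms of $\Sigma$ with $j>J$ add up to at most
$O(\beta)\sum_{j>J}(j+1)[(1+s)/2]^{j-2}$, which is below $\beta\delta/4$ for
suitable $J$.  Removing the damping only increases the remaining terms.  This
proves Eq.~\eqref{loops}.

\subsection{Epidemic threshold}
Let $\rho_*=\rho$ if $\vartheta=0$ and $\rho_*=\nb+1$ if $\vartheta=1$.  Our
first bound is the following.  \emph{Fix $0<C<1$ and $\delta>0$, with
$C\ge1/16$ if $\vartheta=1$.  For networks with $C_v\ge C-o(1)$, or more
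generally for networks satisfying Eq.~\eqref{hyp},}
\begin{equation}
\frac1T\ge\rho_*-f(C)+\delta\qquad\mbox{implies}\qquad\av{\chi}=O(\rho).
\label{threshold}
\end{equation}

We begin with some facts about $\nb$.  By the Ihara--Bass
formula~\cite{Bass92}, a number $r\ne\pm1$ is an eigenvalue of the
non-backtracking matrix exactly when $(r^2-1)I-rA+D$ is singular.  The latter
matrix is positive definite for large $r$, and so remains positive semidefinite
down to $r=\max(1,\nb)$.  Hence
\begin{equation}
A\preceq rI+D/r\qquad\mbox{for } r\ge\max(1,\nb).
\label{bass}
\end{equation}
Since $\Delta=O(\rho)$, this inequality fails at $r=\rho/2$ for large $\rho$.
So $\nb>\rho/2$, and taking $r=\nb$ gives $\nb\ge\rho-O(1)$.  Also, a unit null
vector $y$ at $r=\nb$ satisfies $r^2-1\le(r-1)\,y^\top Ay$, because
$D\succeq A$.  Thus $\nb+1\le\rho$, and $\vartheta=1$ is the stronger case.

As $\chi_v$ increases with $T$, we may assume equality in the condition on $T$.
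Then $1/\beta=\rho_*-F(C)+\delta+O(\beta)$, so that $\|B\|=1+O(\beta)$.  Using
$A\preceq\rho I$ or Eq.~\eqref{bass}, as appropriate,
\begin{equation}
I-B\succeq\beta\bigl[(\delta-F(C))I-\vartheta(\beta D-I)\bigr]-O(\beta^2)I.
\label{gap}
\end{equation}

Take $L$ odd, and let $M_{vy}$ be the probability that the shortest occupied
path from $v$ to $y$ has length exactly $L$.  The matrix $M$ is symmetric, and
$M_{vy}$ is the expected number of real particles at $y$ in generation $L$.  Let
$n_y$ count all particles there, so that $\E n_y=(B^L)_{vy}$.  The number of real
ones is at most
\begin{equation}
n_y-\sum_{\rm collisions}n_y'+Y(Y-1)\,n_y,
\end{equation}
where $n_y'$ counts those in the subtree rooted at the later particle of the
collision.  Indeed this is exact for $Y\le1$, and at least $n_y$ for $Y\ge2$.
Taking expectations gives the entrywise inequality
\begin{equation}
M\le B^L-\sum_{aij}B^aQ_{ij}B^{L-a-j}+\mathcal{E},\qquad
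\mathcal{E}_{vy}=\E[Y(Y-1)\,n_y].
\label{matrix}
\end{equation}
The last expectation is a sum over a bounded number of trees, each with two
distinct colliding pairs.  By Eq.~\eqref{count}, all row and column sums of
$\mathcal{E}$ are $O(\beta^2)$, and hence $\|\mathcal{E}\|=O(\beta^2)$.

We now show that $\|M\|\le1-\beta$ for a suitable fixed $L$ and all large
$\rho$.  Suppose not, and let $x$ be a non-negative unit leading eigenvector of
$M$.  Since $M\le B^L$ entrywise, $x^\top B^Lx>1-\beta$.  As $L$ is odd, each
eigenvalue $\xi$ of $B$ satisfies
$\|B\|^L-\xi^L\ge\frac12\|B\|^{L-1}(\|B\|-\xi)$.  It follows that
$x^\top(\|B\|I-B)x=O(\beta)$, and therefore
\begin{equation}
\|Bx-x\|=O(\beta^{1/2}).
\label{approx}
\end{equation}
Each $Q_{ij}$ has norm $O(\beta)$, so Eqs.~\eqref{matrix} and~\eqref{loops} give,
for $L>J$,
\begin{align}
\|M\|&\le x^\top B^Lx-\sum_{j=1}^L\sum_{i=0}^j(L-j+1)\,x^\top Q_{ij}x+o(\beta)
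\nonumber\\
     &\le x^\top B^Lx-\beta(L-J)(W-\delta/2)+o(\beta).
\end{align}
The polynomial $q(\xi)=1+\xi+\cdots+\xi^{L-1}$ is positive on the real line.  Let
$\tilde x=q(B)^{1/2}x$.  Equation~\eqref{approx} implies
$\|\tilde x-\sqrt L\,x\|=o(1)$, and so by Eq.~\eqref{gap}
\begin{equation}
1-x^\top B^Lx=\tilde x^\top(I-B)\tilde x\ge\beta L(\delta-W)-o(\beta).
\end{equation}
Combining the last two inequalities,
\begin{equation}
1-\|M\|\ge\beta\,\bigl[L\delta/2-JW-o(1)\bigr].
\end{equation}
Neither $J$ nor the upper bound $F(C)+\beta\Delta$ on $W$ depends on $L$.  We
can therefore fix $L$ so that the bracket eventually exceeds 2, which is a
contradiction.

Finally, a breadth-first search to depth $L$ examines only edges that touch
layers $0,\ldots,L-1$.  The rest of the cluster is reached from layer $L$ along
unexamined edges.  Hence
\begin{equation}
\chi_v\le\sum_{l<L}(\beta\Delta)^l+\sum_yM_{vy}\chi_y.
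\end{equation}
Taking norms gives $\beta\|\chi\|=O(\sqrt N)$.  Thus
$\av{\chi}\le\|\chi\|/\sqrt N=O(\rho)$, which proves Eq.~\eqref{threshold}.

\subsection{Epidemic size}
\label{secsize}
Now let $T=\lambda/\rho$ with $\lambda>1$ fixed.  Let $S_0$ be the positive root
of $1-S_0=\e^{-\lambda S_0}$, which is the epidemic size in a fully mixed
population.  Put $u=1-S_0$ and recall that $\lambda u<1$.  Our second bound
needs only the global clustering coefficient.  \emph{For any networks with
$C_{\rm gl}\to C\in[0,1]$,}
\begin{equation}
S\le S_0-\frac{\lambda^2uS_0}{(1-\lambda u)\,\rho}
   \Bigl[u\,f(\lambda uC)-\tfrac12S_0\Bigr]+o(1/\rho).
\label{size}
\end{equation}
Since $f$ is increasing, the same holds if $C$ is only a lower bound on
$C_{\rm gl}$.

Mark each particle, in every generation, independently with probability
$\epsilon=\rho^{-2}$.  For the process started at $v$, let $\phi_v$ be the
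probability that some particle is marked, and $\theta_v$ the probability that
some real particle is marked.  A cluster of at least $\rho^3$ vertices has no
mark with probability at most $\e^{-\rho}$, so
\begin{equation}
S\le\av{\phi}-\av{\phi-\theta}+\e^{-\rho}.
\label{split}
\end{equation}

Consider the first term.  Conditioning on the first generation gives
$-\ln(1-\phi_v)=\eta+(B\phi)_v$, with $\eta=-\ln(1-\epsilon)$.  Let
$\Lambda=\beta\rho$ and $\Gamma(t)=-t^{-1}\ln(1-t)$, and define $S_1$ by
$\Gamma(S_1)=\Lambda$.  Multiplying by $\phi_v$ and averaging gives
$\av{\phi^2[\Gamma(\phi)-\Gamma(S_1)]}\le\eta$.  The function $\Gamma$ is convex
with slope at least $\frac12$, so $\av{\phi^2(\phi-S_1)}\le2\eta$, which is to
say
\begin{equation}
S_1^2\av{\phi-S_1}+\av{(\phi+S_1)(\phi-S_1)^2}\le2\eta.
\label{stability}
\end{equation}
In particular, since $\Lambda=\lambda+\lambda^2/(2\rho)+O(\rho^{-2})$,
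\begin{equation}
\av{\phi}\le S_1+O(\rho^{-2})
 =S_0+\frac{\lambda^2uS_0}{2(1-\lambda u)\rho}+O(\rho^{-2}).
\label{meanfield}
\end{equation}
The number $S_1$ is the bound of Ref.~\cite{LSV16}.

If $\av{\phi}\le S_1-\rho^{-1/2}$ then Eq.~\eqref{size} holds with room to spare,
so assume otherwise.  Equation~\eqref{stability} then gives
$\av{(\phi-S_0)^2}=o(1)$.  Using the convexity of $-t\ln(1-t)$,
\begin{equation}
S_0^2\beta\av{k}=N^{-1}\phi^\top B\phi+o(1)
   =\av{-\phi\ln(1-\phi)}+o(1)\ge\lambda S_0^2-o(1).
\end{equation}
Thus $\av{k}\ge\rho-o(\rho)$.  But $\av{k^2}=\|A\one\|^2/N\le\rho^2$, so
$\av{(k-\rho)^2}=o(\rho^2)$.

Call $v$ a \emph{hub} if $k_v>2\rho$.  For hubs $k_v^2\le4(k_v-\rho)^2$, so there
are $o(N)$ of them, and they meet $o(N\rho)$ edges and $o(N\rho^2)$ triangles.
Let $\hat A$ and $\hat B=\beta\hat A$ describe the network with these edges
deleted.  Then, for each fixed $a$,
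\begin{equation}
\Tr\hat A^2=N\rho\,[1+o(1)],\quad
\Tr\hat A^3=N\rho^2[C+o(1)],\quad
\|\hat B^a\one-\lambda^a\one\|=o(\sqrt N).
\label{moments}
\end{equation}
Let $p_y$ be the probability that the process started at $y$ visits a hub in
generations $0,\ldots,L$.  Since $p\le\sum_{l\le L}B^l\one_{\rm hubs}$ and $\|B\|$
is bounded, $\av{p}=o(1)$.  So $e_y=|\phi_y-S_0|+p_y$ also has $\av{e}=o(1)$.

We turn to the second term of Eq.~\eqref{split}.  Call a collision \emph{fatal}
if marked particles exist and all of them lie in the subtree rooted at its later
particle.  Let $Y'\le Y$ be the number of fatal collisions, and let $Z$ be the
indicator that no hub is visited in generations $0,\ldots,L$.  If $Y=Y'=1$, there
is a marked particle but no real one is marked.  Hence
\begin{equation}
\phi_v-\theta_v\ge\E[Y'Z]-\E[Y(Y-1)Z]=\E[Y'Z]-O(\beta^2),
\end{equation}
by Eq.~\eqref{count} applied to $\hat A$.

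We evaluate $\E[Y'Z]$ by summing over collision patterns in $\hat A$.  The later
particle, at $y$ say, must start a family that contains a mark and avoids hubs
up to generation $L$.  This has probability at least $S_0-e_y$.  Each of the other
$a+i+j$ particles of the pattern must be unmarked, with an additional family that
is unmarked and likewise avoids hubs.  For a particle at $y$ this has probability
at least $u-e_y$.  These events are independent, so their joint probability is at
least $S_0u^{a+i+j}$ minus the sum of $e$ over the nodes of the pattern.  By
Eq.~\eqref{count}, the subtracted terms contribute $O(\beta)\av{e}=o(\beta)$ to
the average over $v$.  Therefore
\begin{align}
\av{\phi-\theta}
 &\ge\frac{S_0}N\sum_{aij}\kappa_{ij}u^{a+i+j}
     \sum_y(\hat B^a\one)_y(\hat B^{i+j})_{yy}-o(\beta)\nonumber\\
 &=\frac{S_0}N\sum_{aij}\kappa_{ij}(\lambda u)^a\Tr(u\hat B)^{i+j}-o(\beta),
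\end{align}
where we have used Eq.~\eqref{moments} and $(\hat B^{i+j})_{yy}=O(\beta)$.

The eigenvalues $\xi_1,\ldots,\xi_N$ of $u\hat B$ have modulus at most
$\lambda u+o(1)<1$, and by Eq.~\eqref{moments}
\begin{equation}
\sum_l\xi_l=0,\qquad
\sum_l\xi_l^2=\frac{N(\lambda u)^2}\rho\,[1+o(1)],\qquad
\frac{\sum_l\xi_l^3}{\sum_l\xi_l^2}\to\lambda uC.
\end{equation}
The terms omitted by the restriction $a+j\le L$ thus total $1/\rho$ times a
quantity that vanishes as $L\to\infty$, uniformly for large $\rho$.  Since $L$ is
arbitrary, we may drop the restriction and sum the series using
Eq.~\eqref{defsF}:
\begin{equation}
\av{\phi-\theta}\ge\frac{S_0}{(1-\lambda u)N}\sum_l\xi_l^2F(\xi_l)-o(1/\rho)
 \ge\frac{S_0(\lambda u)^2F(\lambda uC)}{(1-\lambda u)\rho}-o(1/\rho).
\label{jensen}
\end{equation}
The last step is Jensen's inequality with weights proportional to $\xi_l^2$.
Equations~\eqref{split}, \eqref{meanfield}, and~\eqref{jensen} now give
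Eq.~\eqref{size}, because $uF-\frac12=uf-\frac12S_0$.

\section{Results}
\label{results}
To see that the bounds are sharp, take the model of Ref.~\cite{Newman03} with
every person in exactly $m\ge2$ groups, every group of size $\nu$, and all
members of a group acquainted.  Condition the bipartite graph of people and
groups to have no cycles of length six or less.  This event has probability
bounded away from zero as $N\to\infty$, so limits in probability are unaffected.
The network is then regular, with
\begin{equation}
\rho=\nb+1=m(\nu-1),\qquad C_v=C_{\rm gl}=\frac{\nu-2}{\rho-1},
\end{equation}
and the clustering tends to $C=1/m$ as $\nu\to\infty$.

Let $X$ be the size of the cluster of a given vertex within a single group, and
let $P(\zeta)=\E\zeta^X$.  Newman's solution, which is made rigorous by
Ref.~\cite{HKV22}, states that as $N\to\infty$ there is a giant component exactly
when $(m-1)(\E X-1)>1$.  The fraction $S_{\rm g}$ of vertices in it is then given
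by
\begin{equation}
1-S_{\rm g}=P(\zeta),\qquad\zeta=[P(\zeta)/\zeta]^{m-1},
\label{newman}
\end{equation}
where $\zeta$ is the unique root in $(0,1)$.  In the Appendix we expand this
solution for large $\nu$ and find
\begin{equation}
\frac1{T_c}=\rho-f(C)+o(1),\qquad
S_{\rm g}=S_1-\frac{S_0(\lambda u)^2F(\lambda uC)}{(1-\lambda u)\rho}+o(1/\rho).
\label{attained}
\end{equation}
These are Eqs.~\eqref{main} and~\eqref{size} with equality.  Thus \emph{for
$C=\frac12,\frac13,\ldots$ the group model has, to the stated order, the lowest
threshold and the largest epidemic of all networks with the same $\rho$ and the
same clustering}, local or global respectively.

\subsection{Comparison with earlier bounds}
For $C\ge1/16$, Eq.~\eqref{threshold} says that
\begin{equation}
\frac1{T_c}\le\nb-\frac{C(4-3C)}{2(1-C)^2}+o(1).
\end{equation}
So the non-backtracking estimate of $1/T_c$ is too large on every such network,
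asymptotically by at least $9/8$ when $C=\frac13$ and $5/2$ when $C=\frac12$.

No bound that simply counts walks, such as those of Ref.~\cite{LCZ17}, can give
this constant, even if it removes all self-intersections.  On the infinite tree
of groups, self-avoiding walks grow at the rate $1/t$ given by
$(m-1)\sum_{l\ge1}(\nu-1)_l\,t^l=1$, where $(n)_l=n(n-1)\cdots(n-l+1)$.  With
$c=(\nu-1)t$, the sum is $c/(1-c)-c^2/[\nu(1-c)^3]+O(\nu^{-2})$.  This gives
$1/t=\nb-C/(1-C)+o(1)$, which is less than half of the correction above.

For the size, the bound of Ref.~\cite{LSV16} is $S_1$, and
Eq.~\eqref{jensen} is the amount by which we improve it.  Both of our bounds
become strictly stronger as $C$ grows.  At fixed $\rho$, therefore, clustering
reduces the worst-case epidemic, in line with Ref.~\cite{Newman03}, but it
raises the worst-case threshold.

\subsection{Extremal networks}
Group structure is also necessary for equality.  \emph{If $C>0$ and
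Eq.~\eqref{size} is an equality for some $\lambda>1$, then $1/C$ is an integer.
Moreover, for all but $o(N)$ vertices, the subgraph on the neighbors can be turned
into $1/C$ disjoint cliques, each of size $[C+o(1)]\rho$, by changing $o(\rho^2)$
edges.}

Indeed, equality excludes the case $\av{\phi}\le S_1-\rho^{-1/2}$ and requires
Jensen's inequality in Eq.~\eqref{jensen} to be tight.  Since $F''$ is bounded
below, $\sum_l\xi_l^2(\xi_l-\lambda uC)^2=o(N/\rho)$.  Equivalently,
\begin{equation}
\sum_{v,w}\bigl[(\hat A^2)_{vw}-C\rho\hat A_{vw}\bigr]^2=o(N\rho^3).
\label{rigid}
\end{equation}
We may work in $\hat A$, since almost all neighborhoods there have $\rho+o(\rho)$
vertices and have lost only $o(\rho)$.  For adjacent $v$ and $w$, the entry
$(\hat A^2)_{vw}$ is the degree of $w$ within the neighborhood of $v$.  Almost all
these degrees are therefore $[C+o(1)]\rho$.

Next, an induced path $w,y,w'$ in the neighborhood of $v$ makes $v$ and $y$ common
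neighbors of the non-adjacent pair $w,w'$.  The non-adjacent terms of
Eq.~\eqref{rigid} thus show that almost every neighborhood contains $o(\rho^3)$
such paths.  By the induced removal lemma~\cite{AFKS00}, a graph on $n$ vertices
with $o(n^3)$ induced three-vertex paths can be freed of them by changing $o(n^2)$
edges.  It is then a disjoint union of cliques.  The degrees force almost all of
its vertices to lie in cliques of size $[C+o(1)]\rho$, and there must be $1/C$ of
these.

\subsection{Degree-dependent clustering}
In many observed networks $C_v$ falls off roughly as $1/k_v$, as discussed in
Ref.~\cite{Newman03}, so that the smallest local coefficient is a poor summary.
Equation~\eqref{threshold} allows for this, since it was proved under
Eq.~\eqref{hyp}.  Provided $\Delta=O(\rho)$, that condition asks only that $t_v$
grow linearly with $k_v$.  Vertices of degree below $\rho/2$ need no triangles at
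all, those of degree $\rho$ need clustering $C$, and clustering $2C\rho/k_v$ is
enough at any higher degree.

\section{Conclusions}
\label{concs}
We have shown that a single function of the clustering coefficient limits both
the threshold and the size of an epidemic on an arbitrary network, and that the
model of equal overlapping groups attains both limits.

The results concern the leading correction at large $\rho$, and the error terms
cannot simply be dropped at small degree.  For $m=\nu=3$, for instance, the exact
condition $4(T+T^2-T^3)=1$ gives $1/T_c\simeq4.67$, whereas
$\rho-f(1/5)\simeq4.47$.  We have also not found the best constants when $1/C$ is
not an integer.  Both bounds hold there, but the size bound is not attained.

\appendix
\section{Clusters within a single group}
Here we derive Eq.~\eqref{attained}, with $C=1/m$ and $g=1/(1-C)$.  Choose $r$
members of the group other than the starting vertex.  A given set of $k$ vertices
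that avoids them is the cluster with probability $\e^{-\beta rk}$ times the
corresponding probability when the $r$ members are deleted.  Summing over sets,
and over ordered choices of the $r$ members, gives the classical final-size
identity (compare Ref.~\cite{Ball86})
\begin{equation}
\E\bigl[(\nu-X)_r\,\e^{\beta rX}\bigr]=(\nu-1)_r.
\label{wald}
\end{equation}

Suppose first that $\beta\nu\to c<1$.  Then $X$ has a uniformly exponential tail
and converges to the total size of a Poisson branching process, so that
$\E X\to(1-c)^{-1}$ and $\E X^2\to(1-c)^{-3}$.  Expanding Eq.~\eqref{wald} with
$r=1$,
\begin{equation}
(1-\beta\nu)\,\E X=1-\beta\,\frac{1-c/2}{(1-c)^3}+o(\beta),
\end{equation}
which agrees with the expansion in Ref.~\cite{FHHH20}.  At the threshold
$\E X=g$, and since $\E X$ increases with $\beta$ this forces $c=C$.  Hence
$\beta\nu=C+\beta g^2(1-C/2)+o(\beta)$.  Multiplying by $m/\beta$ and using
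$m\nu=\rho+m$ gives
\begin{equation}
1/\beta=\rho+m-mg^2(1-C/2)+o(1)=\rho-F(C)+o(1).
\end{equation}
As $1/T=1/\beta+\frac12+o(1)$, this is the first part of Eq.~\eqref{attained}.

Now let $T=\lambda/\rho$, so that $\beta\nu\to c=\lambda C$.  Put $t=1-r/\nu$ and
$\zeta=t\,\e^{\beta\nu(1-t)}$.  For $t$ in a small interval around $u$, the
variable $\zeta$ increases with $t$ and stays near $u^{1-C}<1$.  Every derivative
of $P$ is bounded there, uniformly in $\nu$.  We have
\begin{equation}
\frac{(\nu-X)_r}{(\nu)_r}=\frac{(t\nu)_X}{(\nu)_X}
 =t^X\Bigl[1-\frac{(1-t)X(X-1)}{2t\nu}+O(X^4/\nu^2)\Bigr],
\end{equation}
and so Eq.~\eqref{wald} becomes
\begin{equation}
P(\zeta)=t+\frac{1-t}{2t\nu}\,\zeta^2P''(\zeta)+O(\nu^{-2}).
\end{equation}
Both sides have bounded second derivatives in $t$, so linear interpolation extends
this from multiples of $1/\nu$ to the whole interval.  In particular $P$ converges,
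with its derivatives, to the inverse of the function $t\mapsto t\,\e^{c(1-t)}$.
Writing $G=1/(1-ct)$ and differentiating that inverse twice, we get
$\zeta^2P''\to t(G^3-G)$, and hence
\begin{equation}
P(\zeta)=t+\frac{(1-t)(G^3-G)}{2\nu}+o(1/\nu).
\label{pexp}
\end{equation}

The condition on $\zeta$ in Eq.~\eqref{newman} is $(1-C)\ln P(\zeta)=\ln\zeta$.
The difference of its two sides tends to $-C[\ln t+\lambda(1-t)]$, which changes
sign at $t=u$.  The root therefore has $t\to u$.  Eliminating $t$ by means of
Eq.~\eqref{pexp}, with $P=1-S_{\rm g}$, gives
\begin{equation}
-C\ln(1-S_{\rm g})=\beta\nu S_{\rm g}-\frac{S_0(G^2-1)}{2u\nu}+o(1/\nu),
\end{equation}
where now $G=1/(1-\xi)$ and $\xi=\lambda uC$.  We multiply by $m=\lambda u/\xi$,
and use $m\nu=\rho+m$ and $G^2-1-2\xi=2\xi^2F(\xi)$, to obtain
\begin{equation}
-\ln(1-S_{\rm g})=\Lambda S_{\rm g}-\frac{\lambda^2uS_0F(\xi)}\rho+o(1/\rho).
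\end{equation}
Linearizing about $S_1$ gives the second part of Eq.~\eqref{attained}.

\end{document}
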